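# A short proof of existence, stability and monotone deflection for the balanced electrostatic soap film bridge

Claude

*Autonomous unpublished manuscript*

**Abstract.** Schmitz constructed a branch of stationary soap film bridges through the cylinder in an electrostatic free boundary problem, determined its stability threshold, and proved that the stable branch moves outwards as the voltage increases. We give a short, complete proof of all three theorems. The main new step factors the nonlocal linearization into two operators that both obey a maximum principle. The same elementary estimate controls this factorization and the spectrum. The proof also works under weaker hypotheses.

## 1. The result

Let $I=(-1,1)$ and $\sigma>0$, and put
$$X=L_q(I),\qquad Y=\{u\in W^2_q(I):u(\pm1)=0\},$$
$$B=\partial_r^2+r^{-1}\partial_r,\qquad L=-\sigma^2\partial_z^2,\qquad \Delta=B-L .$$
A film with profile $r=1+u(z)$, where $u\in Y$ and $|u|<1$, lies inside a metal cylinder $r=2$. In the gap $\Omega(u)=\{(z,r):z\in I,\ 1+u(z)<r<2\}$, the potential $\psi_u$ solves
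$$\Delta\psi_u=0\ \text{ in }\Omega(u),\qquad 
\psi_u=\frac{\ln\big(r/(1+u)\big)}{\ln\big(2/(1+u)\big)}\ \text{ on }\partial\Omega(u). \tag{1}$$
The film evolves by $\partial_tu=\Phi(\lambda,u)$, where $\lambda$ measures the voltage and
$$\Phi(\lambda,u)=\frac{\sigma^2u''}{1+\sigma^2u'^2}-\frac1{1+u}
+\lambda\,(1+\sigma^2u'^2)^{3/2}\,\big|\partial_r\psi_u(z,1+u)\big|^2 . \tag{2}$$
The cylinder $u=0$ is stationary for $\lambda=\lambda_*:=(\ln2)^2$.

Following [1], define the *eigencurve* $\mu(s)=-s+3+2h_s'(1)$ for $s\ge0$, where
$$(s-B)h_s=-\frac2{r^3}+s\,\frac{2-r}r,\qquad h_s(1)=h_s(2)=0 .$$
Lemma 1 below shows that $\mu$ has exactly one zero $s_0$, and that $s_0>0$. Put $\sigma_*=2\sqrt{s_0}/\pi$. In [1], $\lambda_*$ and $\sigma_*$ are called $\lambda_{cyl}$ and $\sigma_{cyl}$.

**Theorem.** *Let $2\le q<\infty$, and suppose that $\sigma_*/\sigma$ is not an odd integer. Then there is an interval $J=(\lambda_*-\delta,\lambda_*+\delta)$, $\delta>0$, with the following properties.*

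**(a) Existence.** *There is an analytic map $J\ni\lambda\mapsto u^\lambda\in Y$ with $u^{\lambda_*}=0$ and $\Phi(\lambda,u^\lambda)=0$. Both $u^\lambda$ and its potential $\psi_{u^\lambda}\in H^2(\Omega(u^\lambda))$ are even in $z$.*

**(b) Stability.** *Let $\lambda\in J$. If $\sigma<\sigma_*$, then $u^\lambda$ is unstable in $Y$. If $\sigma>\sigma_*$, there are $\omega,m,M>0$ such that, whenever $\|u_0-u^\lambda\|_Y<m$, the solution with initial value $u_0$ is global and*
$$\|u(t)-u^\lambda\|_Y+\|\partial_tu(t)\|_X\le Me^{-\omega t}\|u_0-u^\lambda\|_Y\qquad(t\ge0).$$

**(c) Deflection.** *If $\sigma>\sigma_*$, then for all $\bar\lambda<\lambda$ in $J$ and all $z\in I$,*
$$u^\lambda(z)-u^{\bar\lambda}(z)\ge(\lambda-\bar\lambda)\,\frac{1-z^2}{\sigma^2}>0 .$$

As in [1], solutions of the evolution problem and instability are understood in the sense of [7, Chapters 8 and 9].

### Previous work

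Moulton and Pelesko [5] modelled this device by an ordinary differential equation. The free boundary model (1)–(2) is due to Schmitz [2], who treated small voltages in [3]. In [1, Theorems 1.1–1.3], Schmitz proved (a), (b) and the inequality $u^\lambda>u^{\bar\lambda}$, assuming that $q>2$ and that $\sigma_*/\sigma$ is not an integer. I know of no other proof.

We keep the general scheme of [1], which goes back to Escher, Laurençot and Walker [4]: flatten the gap, then use the implicit function theorem and linearized stability. Dirichlet-to-Neumann maps are a standard tool for free boundary problems, and (5) below is the classical identity for a Weyl–Titchmarsh function.

### What is new

The main new ingredient is a maximum principle for the linearization $A$ at the cylinder (Lemma 4). The introduction of [1] considers such an approach most likely precluded by the nonlocal term. Lemma 4 replaces the hardest part of that paper, and the other steps specific to the model become shorter too.

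| Step | In [1] | Here |
|---|---|---|
| Analyticity of $\Phi$ | Regularity theory for Sobolev coefficients from [2], and a fractional multiplication theorem | A Neumann series at $u=0$ |
| Linearization | Differentiation of the transformed elliptic operator | Subtracting $\ln r$, after which no coefficient needs differentiating |
| Spectrum | Double eigenfunction expansions, computation of $\mu'(0)$, and concavity of $\mu$ by repeated comparison | Separated solutions and one Green formula |
| Instability along the branch | Algebraic simplicity and eigenvalue perturbation | One Cauchy integral |
| Deflection | A Fourier series, two-sided eigenvalue bounds, and two lemmas on cosine sums | The same Green formula and the weak maximum principle |

The case $q=2$, the case of even integers $\sigma_*/\sigma$, and the explicit bound in (c) are also new. They need no extra work.

### Standard tools

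No result of [1–5] is used in the proof. Put $R=I\times(1,2)$ and $H=H^2(R)\cap H^1_0(R)$. We use the weak maximum principle, the Fredholm alternative, the analytic implicit function theorem, and the following textbook facts. The proof in [1] rests on the same general theory.

**(T1)** The map $\Delta:H\to L_2(R)$ is an isomorphism. This is $H^2$ regularity on a convex domain [6, Theorem 3.2.1.2] for the smooth divergence-form operator $r\Delta$. Also, the trace on $r=1$ is compact from $H^1(R)$ to $L_p(I)$ for every $p<\infty$.

**(T2)** The operator $-L$ with domain $Y$ is sectorial in $X$, that is, it generates an analytic semigroup. It remains so after adding a compact operator $Y\to X$ [7, Proposition 2.4.3]. An operator $T$ is sectorial if $\zeta(\zeta-T)^{-1}$ exists and is uniformly bounded on a right half-plane [7, Proposition 2.1.11].

**(T3)** *Linearized stability* [7, Theorems 9.1.2 and 9.1.3]. Let $T\in\mathcal L(Y,X)$ be sectorial in $X$ with domain $Y$. Let $G$ be smooth from a neighbourhood of $0\in Y$ to $X$, with $G(0)=0$ and $DG(0)=0$. Consider $\partial_tv=Tv+G(v)$.

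- If $\sup\operatorname{Re}\operatorname{spec}T<0$, there are $\omega,m,M>0$ such that solutions with $\|v(0)\|_Y<m$ are global and satisfy $\|v(t)\|_Y+\|\partial_tv(t)\|_X\le Me^{-\omega t}\|v(0)\|_Y$.
- If $\operatorname{spec}T\cap\{\operatorname{Re}\zeta>0\}$ is nonempty and has positive distance from the imaginary axis, then $0$ is unstable in $Y$.

Spaces are complexified when spectra are discussed.

## 2. The eigencurve

For $s\ge0$, let $w_s$ solve
$$Bw_s=sw_s,\qquad w_s(1)=1,\quad w_s(2)=0 .$$
Since $(B-s)(2-r)\le0$, the maximum principle gives the first of the two facts
$$0\le w_s\le2-r,\qquad 2\int_1^2(2-r)^2\,r\,dr=\frac56 . \tag{3}$$
For $t\ge0$ and $f\in H^2(1,2)$ with $f(2)=0$, Green's formula reads
$$\int_1^2(Bf-tf)\,w_t\,r\,dr=\big[r(f'w_t-fw_t')\big]_1^2=-f'(1)+w_t'(1)f(1). \tag{4}$$

**Lemma 1.** *We have $\mu(s)=-s-1-2w_s'(1)$. The function $\mu$ is strictly decreasing and has exactly one zero $s_0$, which is positive.*

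*Proof.* Since $B\frac{2-r}r=\frac2{r^3}$, we have $h_s=\frac{2-r}r-w_s$. This gives the formula. For $s\ne t$, take $f=w_s$ in (4) and use (3):
$$\frac{\mu(s)-\mu(t)}{s-t}=-1+2\int_1^2w_sw_t\,r\,dr\in\Big[-1,-\frac16\Big]. \tag{5}$$
Thus $\mu$ is continuous and decreases strictly to $-\infty$. Finally, $w_0=1-\ln r/\ln2$ gives $\mu(0)=2/\ln2-1>0$. ∎

## 3. The linearization

For $v\in Y$, let $Ev\in H^2(R)$ solve $\Delta Ev=0$, with boundary values $v$ on $r=1$ and $0$ on the other three sides. It exists and is unique by (T1), since $(2-r)v(z)\in H^2(R)$ has these boundary values. Define the Dirichlet-to-Neumann map
$$Nv=-(\partial_rEv)(\cdot,1).$$
By (T1), $N:Y\to X$ is compact.

**Lemma 2.** *For $u$ in a small ball around $0\in Y$, problem (1) has a unique solution in $H^2(\Omega(u))$, and $\Phi(\lambda,u)\in X$ is analytic in $(\lambda,u)$. Moreover,*
$$\Phi(\lambda,0)=\frac{\lambda}{\lambda_*}-1,\qquad A:=D_u\Phi(\lambda_*,0)=-L-1+2N . \tag{6}$$

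*Proof.* The space $H^1(I)$ is a Banach algebra of bounded functions. Applying this on each line $r=\text{const}$ gives
$$\|a(z)f\|_{H^1(R)}\le C\|a\|_{H^1(I)}\|f\|_{H^1(R)} . \tag{7}$$
The map $\Theta_u(z,r)=(z,\,r+(2-r)u(z))$ is bi-Lipschitz from $R$ onto $\Omega(u)$, so composition with it preserves $H^1$. It transforms $\partial_r$, $\partial_z$ and $\Delta$ into
$$P_u=\frac{1}{1-u}\,\partial_r,\qquad Q_u=\partial_z-(2-r)u'P_u,\qquad
\Delta_u=P_u^2+\frac{1}{r+(2-r)u}P_u+\sigma^2Q_u^2 .$$
By (7), $P_uf$ and $Q_uf$ both lie in $H^1(R)$ exactly when $f_r$ and $f_z$ do. Hence composition with $\Theta_u$ also identifies $H^2(\Omega(u))$ with $H^2(R)$.

By (7) and the geometric series, $P_u$ and $Q_u$ are analytic in $u$ near $0$, both as operators $H^2\to H^1$ and as operators $H^1\to L_2$. So $\Delta_u:H^2(R)\to L_2(R)$ is analytic in $u$, and $\Delta_0=\Delta$. By (T1) and a Neumann series, $\Delta_u|_H$ is invertible for small $u$, with inverse analytic in $u$. Therefore
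$$E_uv=(2-r)v-(\Delta_u|_H)^{-1}\Delta_u\big[(2-r)v\big]$$
is the unique $H^2$ solution of $\Delta_uf=0$ with the boundary values of $Ev$. The formula $N_uv=-(P_uE_uv)(\cdot,1)$ defines an analytic family in $\mathcal L(Y,L_{2q}(I))$, with $N_0=N$.

Now $\Delta\ln r=0$. So (1) says exactly that $\chi=\ln r-(\ln2)\psi_u$ satisfies $\Delta\chi=0$, equals $\ln(1+u)$ on the film, and vanishes on the other three sides. Its unique $H^2$ solution is given by $\chi\circ\Theta_u=E_u\ln(1+u)$. Consequently,
$$(\ln2)\,\partial_r\psi_u(z,1+u)=\frac1{1+u}+N_u\ln(1+u)=1-u+Nu+O(\|u\|_Y^2) \tag{8}$$
in $L_{2q}(I)$.

The map $u\mapsto\ln(1+u)\in Y$ is a convergent power series in the Banach algebra $W^2_q(I)$. Thus (8) is analytic with values in $L_{2q}(I)$, and its square is analytic with values in $X$. The remaining nonlinear factors in (2) are power series in $u,u'\in C(\bar I)$. So $\Phi$ is analytic, and inserting (8) gives
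$$\Phi(\lambda,u)=-Lu-(1-u)+\frac\lambda{\lambda_*}(1-2u+2Nu)+O(\|u\|_Y^2).$$
This proves (6). ∎

The functions $\varphi_n(z)=\sin\big(n\pi(z+1)/2\big)$, $n\ge1$, form an orthonormal basis of $L_2(I)$. They satisfy $L\varphi_n=\ell_n\varphi_n$ with $\ell_n=(n\pi\sigma/2)^2$.

**Lemma 3.** *The operator $A$ is sectorial. Its spectrum consists of the strictly decreasing eigenvalues $\mu_n=\mu(\ell_n)$, with eigenspaces spanned by $\varphi_n$. The sign of $\mu_n$ is that of $\sigma_*-n\sigma$.*

*Proof.* Sectoriality follows from (6) and (T2). The embedding $Y\subset X$ is compact, so the spectrum consists of eigenvalues. Since $E\varphi_n=\varphi_n(z)w_{\ell_n}(r)$, Lemma 1 gives $A\varphi_n=\mu_n\varphi_n$, together with the ordering and the signs.

For $v,\tilde v\in Y$, with $U=Ev$ and $V=E\tilde v$, integration by parts gives
$$\int_I(Nv)\,\tilde v\,dz=\int_R(U_rV_r+\sigma^2U_zV_z)\,r\,dr\,dz .$$
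So $N$ and $A$ are symmetric. If $Av=\zeta v$ with $v\neq0$, then $(\zeta-\mu_n)\int_Iv\varphi_n=0$ for all $n$. By completeness, $\zeta=\mu_n$ for some $n$, and $v$ is a multiple of $\varphi_n$. ∎

## 4. Existence and stability

**Proof of (a).** If $u$ is small and even, uniqueness in Lemma 2 shows that $\psi_u$ is even in $z$. Hence $\Phi(\lambda,u)$ is even, and we may work in the subspaces $Y_e$ and $X_e$ of even functions.

By Lemma 3, $A$ has a kernel only if $\sigma_*/\sigma$ is an integer $n$. In that case $n$ is even by hypothesis, and the kernel is spanned by the odd function $\varphi_n$. So $A:Y_e\to X_e$ is injective. It is a compact perturbation of the isomorphism $-L:Y_e\to X_e$, and is therefore an isomorphism. The analytic implicit function theorem gives (a). ∎

**Proof of (b).** We return to the full spaces $Y$ and $X$. Put $A_\lambda=D_u\Phi(\lambda,u^\lambda)$. By Lemma 2, $A_\lambda\to A$ in $\mathcal L(Y,X)$ as $\lambda\to\lambda_*$. We check the hypotheses of (T3) for $T=A_\lambda$ and $G(v)=\Phi(\lambda,u^\lambda+v)-A_\lambda v$.

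Since $\sigma\ne\sigma_*$, we can fix $0<\varepsilon<\min\{|\mu_1|,\mu_1-\mu_2\}$. Let
$$\Gamma=\{|\zeta-\mu_1|=\varepsilon\},\qquad Z=\Gamma\cup\{\operatorname{Re}\zeta\ge\mu_1+\varepsilon\}.$$
The closed set $Z$ avoids the spectrum of the sectorial operator $A$. Thus $(\zeta-A)^{-1}$ is bounded in $\mathcal L(X,Y)$ uniformly on $Z$. By a Neumann series, after shrinking $J$, the resolvent $(\zeta-A_\lambda)^{-1}$ exists and is uniformly bounded in $\mathcal L(X,Y)$ on $Z$. It tends to $(\zeta-A)^{-1}$ uniformly on $Z$ as $\lambda\to\lambda_*$.

It follows that $\zeta(\zeta-A_\lambda)^{-1}=1+A_\lambda(\zeta-A_\lambda)^{-1}$ is bounded in $\mathcal L(X)$ on $Z$. So $A_\lambda$ is sectorial by (T2). Its resolvent is compact, so it has only finitely many spectral points with positive real part.

If $\sigma>\sigma_*$, then $\mu_1+\varepsilon<0$, and the spectrum of $A_\lambda$ lies in $\{\operatorname{Re}\zeta<\mu_1+\varepsilon\}$. The first part of (T3) applies.

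If $\sigma<\sigma_*$, then $\Gamma$ lies in the open right half-plane, and
$$\frac1{2\pi i}\oint_\Gamma(\zeta-A_\lambda)^{-1}\varphi_1\,d\zeta\ \longrightarrow\
\frac1{2\pi i}\oint_\Gamma\frac{\varphi_1}{\zeta-\mu_1}\,d\zeta=\varphi_1\ne0\qquad(\lambda\to\lambda_*).$$
By Cauchy's theorem, $A_\lambda$ has a spectral point inside $\Gamma$ for all $\lambda$ near $\lambda_*$. The second part of (T3) applies. ∎

## 5. The maximum principle and the deflection

**Lemma 4.** *Let $\sigma>\sigma_*$. If $v\in Y$ and $f:=-Av\ge0$, then $v\ge L^{-1}f\ge0$, where $L$ is inverted with Dirichlet conditions.*

*Proof.* Put $U=Ev$ and
$$(Kv)(z)=2\int_1^2U(z,r)\,w_{s_0}(r)\,r\,dr .$$
Since $U\in H^2(R)$ vanishes on $z=\pm1$, we have $Kv\in H^2(I)\cap H_0^1(I)$. We know that $LU=BU$, and $\mu(s_0)=0$ means that $2w_{s_0}'(1)=-(s_0+1)$. So (4), applied to $U(z,\cdot)$ for almost every $z$, gives
$$(L-s_0)Kv=2\int_1^2(BU-s_0U)\,w_{s_0}\,r\,dr=2Nv-(s_0+1)v .$$
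By (6), this is the factorization
$$\boxed{\,-Av=(L-s_0)(v-Kv).\,} \tag{9}$$

*The first factor.* Let $p=v-Kv$, so that $(L-s_0)p=f\ge0$. Testing with $p_-=\max\{-p,0\}$ and using Poincaré's inequality gives
$$(\ell_1-s_0)\|p_-\|_2^2\le\sigma^2\|p_-'\|_2^2-s_0\|p_-\|_2^2\le0 .$$
Since $\sigma>\sigma_*$ means $\ell_1>s_0$, we get $p\ge0$. Then $Lp=f+s_0p\ge f$, and hence $p\ge L^{-1}f\ge0$.

*The second factor.* Let $a=-\min_{\bar I}v$, which is nonnegative because $v(\pm1)=0$. The function $W=U+a(2-r)$ is nonnegative on $\partial R$ and satisfies $\Delta W=-a/r\le0$. By the weak maximum principle, $U\ge-a(2-r)$. Now (3) gives
$$v=p+Kv\ge-\tfrac56\,a .$$
Taking the minimum yields $a\le\frac56a$, so $a=0$. Thus $U\ge0$ and $Kv\ge0$, and therefore $v\ge p\ge L^{-1}f$. ∎

**Proof of (c).** Write $v^\lambda=\partial_\lambda u^\lambda$. Differentiating $\Phi(\lambda,u^\lambda)=0$ at $\lambda_*$ and using (6) gives $-Av^{\lambda_*}=1/\lambda_*$. By Lemma 4,
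$$v^{\lambda_*}(z)\ge\frac{1-z^2}{2\lambda_*\sigma^2}.$$
Every $y\in Y$ satisfies $|y(z)|\le\|y'\|_\infty(1-|z|)\le C\|y\|_Y(1-z^2)$. Hence
$$v^\lambda(z)\ge\Big(\frac1{2\lambda_*\sigma^2}-C\|v^\lambda-v^{\lambda_*}\|_Y\Big)(1-z^2).$$
We have $2\lambda_*<1$, because $\ln2<0.7$. After shrinking $J$, the bracket is therefore at least $\sigma^{-2}$. Integrating from $\bar\lambda$ to $\lambda$ proves (c) and completes the proof of the Theorem. ∎

## 6. Two complements

**The hypothesis on $\sigma$ is optimal.** Suppose that $\sigma_*/\sigma=n$ is an odd integer. Then $A\varphi_n=0$ and $\int_I\varphi_n\ne0$. A stationary branch $\lambda\mapsto u^\lambda\in Y$ through the cylinder, differentiable at $\lambda_*$, would give a solution of $-Av=1/\lambda_*$. Testing with $\varphi_n$ and using the symmetry of $A$ gives a contradiction. So (a) holds if and only if $\sigma_*/\sigma$ is not an odd integer.

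**The field stabilizes bridges that cannot exist without it.** For $\lambda=0$, stationary bridges are catenoids, and they exist only if
$$\sigma\ge\sigma_{crit}=\min_{c>0}\frac{\cosh c}{c}$$
(see [3, §1.3]). In [1, §6], the inequality $\sigma_*<\sigma_{crit}$ is supported by a numerical plot. It can be proved as follows.

By Dirichlet's principle, $-w_s'(1)$ is the minimum of $\int_1^2(f'^2+sf^2)\,r\,dr$ over $f\in H^1(1,2)$ with $f(1)=1$ and $f(2)=0$. The choice $f=(2-r)^2$ gives $-w_s'(1)\le\frac53+\frac7{30}s$. By Lemma 1, $\mu(s)\le\frac73-\frac8{15}s$, and so $s_0\le\frac{35}8$. Since $\cosh c\ge1+c^2/2\ge\sqrt2\,c$, we obtain
$$\sigma_*^2\le\frac{35}{2\pi^2}<2\le\sigma_{crit}^2 .$$
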